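\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\title{Flat Coassociative Tori and Minimal Submanifolds:\\
A Short Proof of Baraglia's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Baraglia's theorem that a $G_2$-manifold fibred by flat coassociative tori corresponds locally to a positive definite minimal $3$-manifold in $\mathbb{R}^{3,3}$. We trivialise the fibration by horizontal flows and show, by differentiating two identities, that all the fibres then have the same Levi-Civita connection. The proof uses no moduli spaces. The $T^4$-symmetry is not assumed, and is obtained as a consequence.
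\end{abstract}

\section{Introduction}
Fibrations by flat tori are the simplest models for the picture of mirror symmetry proposed in \cite{syz}. For special Lagrangian fibres they are governed by the real Monge-Amp\`ere equation \cite{hit}. The analogous fibrations of $G_2$-manifolds have coassociative fibres \cite{gyz}, and Baraglia \cite[Theorem 5.1]{bar} showed that they are locally described by minimal immersions of the base into $\wedge^2\mathbb{R}^4 \cong \mathbb{R}^{3,3}$. Our purpose is to give a simpler proof of this result, which is Theorem \ref{main} below. The term semi-flat is used in two senses in \cite{bar}: that the fibres are the orbits of a $T^4$-symmetry, and that they are merely flat tori. We prove the theorem under the second, weaker, hypothesis.\\

The argument of \cite{bar} begins with McLean's deformation theory \cite{mclean} and constructs a map from the moduli space of a fibre to its second cohomology. The base is identified with this moduli space and its metric is compared with the $L^2$ metric. Next a local $T^4$-action is constructed, and invariant frames are used to integrate the horizontal distribution. At one point \cite[Proposition 4.1]{bar} horizontal lifts are taken to be invariant under the action. If the fibres are only known to be flat this needs a further argument, as Remark \ref{example} shows.\\

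We proceed in the opposite order. The horizontal distribution can be integrated before anything is known about symmetry. After that the $G_2$-structure is a family of triples of $2$-forms $\theta_j(b)$ on one fixed torus. Differentiating the products $\theta_j \wedge \theta_k$ shows that the derivatives $\partial_i\theta_j$ are parallel. Differentiating $\nabla\theta_j = 0$ then shows that the Levi-Civita connection $\nabla$ of the fibre does not depend on $b$. So the $\theta_j$ have constant coefficients in a single system of coordinates, and the Poincar\'e lemma gives the immersion. McLean's theorem, the map to cohomology, the $L^2$ metric and the preliminary torus action all drop out.\\

Several ingredients come from earlier work. Propositions \ref{base} and \ref{product} are versions of \cite[Propositions 3.2 and 4.2]{bar}, and the idea of deducing integrability from the closedness of the vertical volume form is Baraglia's. So is formula (\ref{dpsi}) for $d\psi$, of which there is a K3 version in \cite[Lemma 6]{don}. The closest relatives of the main step, Proposition \ref{connection}, concern adiabatic limits of K3 fibrations. There Donaldson \cite[Lemmas 2 and 5]{don} determines the horizontal distribution from the fibrewise forms, by inverting a quaternionic linear map and applying Hodge theory. Li \cite[Section 3]{li} studies the horizontal derivatives of the hyperk\"ahler forms and expresses the variation of the fibre metric in terms of them, and our computation is in the same spirit. What we add is the order of the argument and the use of the constancy of $\nabla$, which make it unnecessary to solve for the horizontal distribution at all.

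\section{Linear algebra of coassociative subspaces}\label{secalg}
We use the sign conventions of \cite{bar} and sum over repeated indices. A $3$-form $\phi$ on a $7$-manifold is a $G_2$-structure if at each point there is a coframe $a^1,a^2,a^3,e^1,\dots,e^4$ in which
\begin{equation}\label{phi0}
\begin{gathered}
\phi = a^{123} + a^i \wedge \sigma_i, \\
\sigma_1 = e^{12}+e^{34}, \qquad \sigma_2 = e^{13}-e^{24}, \qquad \sigma_3 = -e^{14}-e^{23}.
\end{gathered}
\end{equation}
Such a coframe is orthonormal for the metric $g$ determined by $\phi$, and the dual $4$-form is
\begin{equation}\label{psi0}
\psi = *\phi = e^{1234} + *_3 a^i \wedge \sigma_i,
\end{equation}
where $*_3$ is the Hodge star on the span of the $a^i$. The structure makes the manifold a $G_2$-manifold, meaning that $\phi$ is parallel, exactly when $d\phi = d\psi = 0$ \cite{fg}. A $4$-plane $V$ is coassociative if $\phi|_V = 0$. We need three standard algebraic facts.

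\begin{itemize}
\item[(a)] The group $G_2$ is transitive on coassociative planes \cite[Section IV.1]{hl}. So given such a plane $V$, we can choose the coframe so that the $a^i$ vanish on $V$.

\item[(b)] The $\sigma_i$ are a basis for the self-dual forms on $V$, and $\sigma_i \wedge \sigma_j = 2\delta_{ij}e^{1234}$. They determine the metric: viewing each bilinear form as a map $V \to V^*$ by contraction in the first argument, we have $g|_V = -\sigma_1\sigma_2^{-1}\sigma_3$.

\item[(c)] Let $\chi$ be a volume form on $\mathbb{R}^4$. A triple of $2$-forms with $\omega_i \wedge \omega_j = 2\delta_{ij}\chi$ equals $\pm(\sigma_1,\sigma_2,\sigma_3)$ in some coframe with $e^{1234} = \chi$. The triples with the plus sign define an orientation on each positive definite $3$-plane in $\wedge^2\mathbb{R}^4$.
\end{itemize}
Fact (b) is read off from (\ref{phi0}). For (c), Witt's theorem identifies the set of such triples with ${\rm O}(3,3)/{\rm O}(3)$. This has two components, which are exchanged by reversing the orientation of the triple. The group ${\rm SL}(4,\mathbb{R})$ is transitive on each, since it covers the identity component of ${\rm O}(3,3)$.

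\section{Fibrations by flat coassociative tori}\label{secflat}

\begin{defn}
A $G_2$-manifold $X$ with a fibre bundle projection $\pi : X \to B$ is called {\em semi-flat} if every fibre is a coassociative torus whose induced metric is flat.
\end{defn}

Let $X$ be semi-flat. Take coordinates $b^1,b^2,b^3$ centred at a given point of $B$, and let $\nu_i$ be the lift of $\partial_i = \partial/\partial b^i$ orthogonal to the fibres. At each point apply (a) to the tangent space of the fibre, write $a^k = a^k_i\,db^i$, and put $\theta_i = a^k_i\sigma_k$ and $\chi = e^{1234}$. Then
\begin{gather}
\phi = dvol_h + db^i \wedge \theta_i, \qquad \psi = \chi + *_3 db^i \wedge \theta_i, \label{split}\\
\theta_i \wedge \theta_j = 2h_{ij}\,\chi, \label{wedge}
\end{gather}
where $h_{ij} = g(\nu_i,\nu_j)$ and $dvol_h = a^{123}$. Here $\theta_i$ and $\chi$ are the smooth forms which agree with $\iota_{\nu_i}\phi$ and $\psi$ on the fibres and have zero contraction with every $\nu_j$. Flatness will be used through the fact that a harmonic form on a flat torus is parallel, its coefficients being harmonic functions.

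\begin{prop}\label{base}
The $\theta_i$ restrict to parallel forms on each fibre. Hence $h$, $dvol_h$ and $*_3db^i$ are pulled back from the base.
\end{prop}
\begin{proof}
The flow of $\nu_i$ takes fibres to fibres, and $\phi$ vanishes on all of them. So $d\iota_{\nu_i}\phi = \mathcal{L}_{\nu_i}\phi$ vanishes on the fibres. On each fibre $\theta_i$ is therefore closed and self-dual, hence harmonic, hence parallel. By (\ref{wedge}) the $h_{ij}$ are constant on the fibres.
\end{proof}

\begin{prop}\label{product}
We have $\mathcal{L}_{\nu_i}\chi = 0$ and $[\nu_i,\nu_j] = 0$.
\end{prop}
\begin{proof}
Since $\psi$ is closed,
\begin{equation*}
d\chi = -d(*_3db^i) \wedge \theta_i - *_3db^i \wedge d\theta_i.
\end{equation*}
Both terms are divisible by $db^{123}$, because $*_3db^i$ is a $2$-form on the base and $d\theta_i$ vanishes on the fibres. On the other hand $d\chi(\nu_1,\nu_2,\nu_3,\cdot\,,\cdot) = 0$, because in the invariant formula for $d$ every term has some $\nu_i$ as an argument of $\chi$. Hence $d\chi = 0$. Cartan's formulae now give $\mathcal{L}_{\nu_i}\chi = 0$ and
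\begin{equation*}
\iota_{[\nu_i,\nu_j]}\chi = \mathcal{L}_{\nu_i}\iota_{\nu_j}\chi - \iota_{\nu_j}\mathcal{L}_{\nu_i}\chi = 0.
\end{equation*}
The bracket is tangent to the fibres, on which $\chi$ is a volume form, so it vanishes.
\end{proof}

Let $F$ be the fibre over $b=0$. As $F$ is compact, the commuting flows of the $\nu_i$ identify $\pi^{-1}(U)$ with $U \times F$ for a small cube $U$, in such a way that $\nu_i = \partial_i$. We can thus regard $\theta_i$, $\chi$ and the fibre metric as tensors on $F$ depending on a parameter $b \in U$. The equations $d\phi = 0$ and $\mathcal{L}_{\nu_i}\chi = 0$ give
\begin{equation}\label{symm}
\partial_i\theta_j = \partial_j\theta_i, \qquad \partial_i\chi = 0.
\end{equation}

\begin{prop}\label{connection}
The Levi-Civita connection $\nabla$ of the fibre metric on $F$ is independent of $b$.
\end{prop}
\begin{proof}
Put $T_{ijk} = \partial_i\theta_j \wedge \theta_k$. By (\ref{symm}) we have $T_{ijk} = T_{jik}$, and differentiating (\ref{wedge}) gives $T_{ijk} + T_{ikj} = 2(\partial_ih_{jk})\chi$. Solving these as one does for the Christoffel symbols, we get
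\begin{equation*}
\partial_i\theta_j \wedge \theta_k = (\partial_ih_{jk} + \partial_jh_{ik} - \partial_kh_{ij})\,\chi.
\end{equation*}
So the self-dual part of $\partial_i\theta_j$ is a combination of the $\theta_k$ with coefficients constant on $F$, and is therefore closed. The form $\partial_i\theta_j$ is itself closed, being a derivative of closed forms on $F$. Hence it is also coclosed, and so it is harmonic and parallel.

Now fix $i$ and let $A = \partial_i\nabla$. This is a $1$-form on $F$ with values in ${\rm End}(TF)$, and $A_vw = A_wv$ because $\nabla$ is torsion-free for all $b$. Differentiating $\nabla\theta_j = 0$ gives
\begin{equation*}
A_v \cdot \theta_j = -\nabla_v(\partial_i\theta_j) = 0,
\end{equation*}
where $A_v$ acts on tensors as a derivation. At each point $A_v$ thus annihilates the $\sigma_k$, and so by (b) it annihilates the metric. Therefore $\nabla + A$ is a torsion-free metric connection. By uniqueness of the Levi-Civita connection, $A = 0$.
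\end{proof}

\section{Semi-flat $G_2$-manifolds and minimal immersions}\label{secmin}
We can now read off the local form of a semi-flat $G_2$-manifold. Choose oriented affine coordinates $x^1,\dots,x^4 \in \mathbb{R}/\mathbb{Z}$ on the flat torus $F$. By Proposition \ref{connection}, for every $b \in U$ the parallel forms are those with constant coefficients in these coordinates. So the $\theta_i$ are functions $U \to \wedge^2\mathbb{R}^4$, where $\wedge^2\mathbb{R}^4$ stands for the constant $2$-forms on $T^4 = (\mathbb{R}/\mathbb{Z})^4$. By (\ref{symm}) we have $\chi = \tau\,dx^{1234}$ for a constant $\tau > 0$, and the Poincar\'e lemma gives $u : U \to \wedge^2\mathbb{R}^4$ with $\theta_i = \partial_iu$. Regarding $u$ as a $2$-form on $U \times T^4$, equations (\ref{split}) and (\ref{wedge}) become
\begin{equation}\label{model}
\phi = dvol_h + du, \qquad u_*(v) \wedge u_*(w) = 2\tau\,h(v,w)\,dx^{1234}.
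\end{equation}

In the other direction, let $B$ be a $3$-manifold and $\tau > 0$ a constant. Let $u : B \to \wedge^2\mathbb{R}^4$ be {\em positive}, that is, $u_*$ maps each tangent space onto a positive definite $3$-plane. Give $B$ the orientation induced by $u$ through (c), and define $h$ on $B$ and $\phi$ on $B \times T^4$ by (\ref{model}). If $a_1,a_2,a_3$ is an oriented $h$-orthonormal basis at a point of $B$, then (c) provides a coframe with $u_*(a_i) = \sigma_i$ and $e^{1234} = \tau\,dx^{1234}$. So $\phi$ has the form (\ref{phi0}). The tori $\{b\} \times T^4$ are coassociative, and they are flat because $\phi$ is translation invariant. Clearly $d\phi = 0$. Treating $du$ as a vector valued $1$-form on $B$, equation (\ref{psi0}) gives
\begin{equation}\label{dpsi}
\psi = \tau\,dx^{1234} + *_3du, \qquad d\psi = d{*_3du} = dvol_h \wedge \Delta_hu.
\end{equation}
The metric $h$ is a constant multiple of the one induced by $u$, so by the Gauss formula $\Delta_hu$ is a non-zero constant multiple of the mean curvature vector. Thus $d\psi = 0$ exactly when $u$ is minimal. This applies in particular to the map $u$ found in the previous paragraph, and we have proved both parts of the theorem.

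\begin{thm}[Baraglia]\label{main}
Let $B$ be a $3$-manifold, let $u : B \to \wedge^2\mathbb{R}^4$ be a positive map and let $\tau > 0$ be constant. Orient $B$ by $u$ and define $h$ and $\phi$ by (\ref{model}). Then $(B \times T^4,\phi)$ is a semi-flat $G_2$-manifold precisely when the immersion $u$ is minimal. Conversely, if $\pi : X \to B$ is any semi-flat $G_2$-manifold, then each point of $B$ has a neighbourhood $U$ such that $\pi^{-1}(U)$ is isomorphic over $U$ to a $G_2$-manifold of this form.
\end{thm}

\begin{rem}
The choice of orientation is implicit in \cite{bar} and is forced, since $-a^{123} + a^i \wedge \sigma_i$ defines a metric of indefinite signature. If $B$ comes with the opposite orientation one replaces $u$ by $-u$, which affects neither $h$ nor minimality.
\end{rem}

\begin{rem}
The form (\ref{model}) is invariant under translations of $T^4$, so a semi-flat $G_2$-manifold has a $T^4$-symmetry locally over the base. Conversely, suppose $T^4$ acts by automorphisms on a connected $G_2$-manifold with coassociative orbits. An element fixing a point acts trivially on the tangent space of the orbit, hence on its self-dual forms, hence on the normal space. Being an isometry, it is the identity. So the action is free modulo a finite kernel, and the orbits form a bundle of flat tori. Theorem \ref{main} therefore covers both meanings of semi-flat.
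\end{rem}

\begin{rem}\label{example}
The invariance of the horizontal lifts does not follow from $d\phi = 0$ and flatness of the fibres alone. For a function $s(b^1,x^1)$, substitute in (\ref{phi0}) the coframe
\begin{equation*}
a^i = db^i, \quad e^1 = dx^1 + s\,db^1, \quad e^2 = dx^2, \quad e^3 = dx^3 - s\,db^3, \quad e^4 = dx^4 - s\,db^2.
\end{equation*}
The tori $\{b\} \times T^4$ are coassociative and flat, and
\begin{equation*}
\phi = \phi|_{s=0} + (2s\,dx^1 + s^2db^1) \wedge db^{23}.
\end{equation*}
This is closed when $s$ satisfies Burgers' equation $\partial s/\partial b^1 = s\,\partial s/\partial x^1$, which can be solved for small $|b^1|$ with any smooth periodic initial data. If the data are not constant then the lift $\nu_1 = \partial/\partial b^1 - s\,\partial/\partial x^1$ is not translation invariant. So every proof of the theorem must use $d\psi = 0$ to obtain the symmetry. Here this is done in Propositions \ref{product} and \ref{connection}.
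\end{rem}

\begin{thebibliography}{9}
\bibitem{bar} D. Baraglia, {\em Moduli of coassociative submanifolds and semi-flat coassociative fibrations}, arXiv:0902.2135. Published as {\em Moduli of coassociative submanifolds and semi-flat $G_2$-manifolds}, J. Geom. Phys. 60 (2010), 1903--1918. Our numbering and comments refer to the arXiv text.
\bibitem{don} S. Donaldson, {\em Adiabatic limits of co-associative Kovalev-Lefschetz fibrations}, arXiv:1603.08391.
\bibitem{fg} M. Fern\'andez and A. Gray, {\em Riemannian manifolds with structure group $G_2$}, Ann. Mat. Pura Appl. 132 (1982), 19--45.
\bibitem{gyz} S. Gukov, S.-T. Yau and E. Zaslow, {\em Duality and fibrations on $G_2$ manifolds}, Turkish J. Math. 27 (2003), 61--97.
\bibitem{hl} R. Harvey and H. B. Lawson, {\em Calibrated geometries}, Acta Math. 148 (1982), 47--157.
\bibitem{hit} N. Hitchin, {\em The moduli space of special Lagrangian submanifolds}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 25 (1997), 503--515.
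\bibitem{li} Y. Li, {\em Mukai duality on adiabatic coassociative fibrations}, arXiv:1908.08268.
\bibitem{mclean} R. C. McLean, {\em Deformations of calibrated submanifolds}, Comm. Anal. Geom. 6 (1998), 705--747.
\bibitem{syz} A. Strominger, S.-T. Yau and E. Zaslow, {\em Mirror symmetry is $T$-duality}, Nuclear Phys. B 479 (1996), 243--259.
\end{thebibliography}
\end{document}
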